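\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the differential characterization\\
of coherent analytic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Résumé.} Nous donnons une démonstration élémentaire du théorème de Pali sur les faisceaux $\db$-cohérents. Elle consiste à passer au noyau d'une seule dérivée covariante à la fois, en faisant descendre une résolution libre à chaque étape.

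\medskip
\noindent{\bf Abstract.} We give an elementary proof of Pali's theorem: a sheaf of modules over the smooth functions that has an integrable $(0,1)$-connection and local finite free resolutions comes from a coherent analytic sheaf. We pass to the kernel of one covariant derivative at a time, and show that a free resolution descends at each stage. The only analytic tool is the Cauchy transform in one variable. The resolution need not terminate: in dimension $n$, a partial resolution of length $n+1$ is enough.

\section{Introduction}

By the theorem of Grothendieck and Koszul--Malgrange \cite{KM}, an integrable connection of type $(0,1)$ on a smooth complex vector bundle defines a holomorphic structure. Pali \cite{P1,P2} extended this to any sheaf $\G$ of modules over the smooth functions that has local finite free resolutions: the horizontal sections form a coherent analytic sheaf, from which $\G$ and its connection can be recovered. The difficulty is that a lift of the connection to a free resolution is integrable only up to homotopy. This homotopy satisfies an identity up to a higher homotopy, and so on. Pali solves the resulting nonlinear system by a Nash--Moser iteration, and concludes with Malgrange's flatness theorem \cite{M}.

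The simplest earlier approach known to us regards these homotopies as the components of a flat superconnection. Block \cite[Lemma 4.5]{B} and, independently, Bondal and Rosly \cite[\S3]{BR} proved that a flat superconnection is locally gauge equivalent to a complex of holomorphic bundles. Bondal and Rosly point out that their results imply Pali's theorem. The gauge theorem is proved again in \cite{BSW} and underlies the recent extension to foliations in \cite{Z}. On this route one constructs all the higher homotopies, removes them by gauge transformations with differential forms as entries, integrates the connections that remain, and identifies the cohomology of the resulting complex.

The proof below constructs no homotopies. Its starting point is that a single covariant derivative has no curvature. We lift only the derivative in $\bar z_1$ to the resolution, and trivialize it on each term. A diagram chase shows that its kernel in $\G$ then has a free resolution over the smooth functions that are holomorphic in $z_1$. The derivative in $\bar z_2$ acts on this kernel, so we can start again. After $n$ rounds we have a presentation over the holomorphic functions. Lifts of two different derivatives never have to be compared.

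Several ingredients are borrowed. Lifting the connection to a resolution, with the aim of making its matrices holomorphic by changes of basis, is Pali's idea. Induction on the variables by means of the Cauchy transform is the classical method for the Dolbeault--Grothendieck lemma and for vector bundles \cite[\S2.2.2]{DK}, and it is applied to superconnections in \cite{B,BR,BSW}. In particular Lemma \ref{lem:one} is classical, although we prove it in full. Our contribution is to run the induction on the sheaf itself, changing the ring of coefficients at each stage (Proposition \ref{prop:descent}). The general theorem then costs one diagram chase more than the case of vector bundles. The only results quoted in its proof are the Cauchy--Pompeiu formula and Oka's theorem, in the form that a locally finitely presented analytic sheaf is coherent. The last section applies the same argument to flat connections on differentiable manifolds.

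\section{$\db$-coherent sheaves and the main theorem}

Let $(X,J)$ be a complex manifold of dimension $n$. We write $\Oc$, $\E$ and $\E^{0,q}$ for the sheaves of holomorphic functions, smooth complex functions and smooth $(0,q)$-forms, and $\db_J$ for the Dolbeault operator. A \emph{connection of type $(0,1)$} on an $\E$-module $\G$ is an additive sheaf map $\db:\G\to\G\otimes_\E\E^{0,1}$ satisfying
\[
\db(uf)=(\db u)f+u\otimes\db_Jf .
\]
It extends to forms by $\db(u\otimes\alpha)=\db u\wedge\alpha+u\otimes\db_J\alpha$, and is \emph{integrable} if $\db^2=0$. By $\Ker\db$ we always mean the kernel in $\G$. For any $\Oc$-module $\F$, the sheaf $\F^\infty:=\F\otimes_\Oc\E$ carries the integrable connection $\db_\F:=1\otimes\db_J$.

Let $\A$ be a sheaf of commutative rings. A \emph{partial $\A$-resolution of length $m$} of an $\A$-module $\mathcal M$ is an exact sequence of sheaves
\begin{equation}\label{eq:res}
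\A^{p_m}\xrightarrow{\varphi_m}\cdots\xrightarrow{\varphi_2}\A^{p_1}
\xrightarrow{\varphi_1}\A^{p_0}\xrightarrow{\varphi_0}\mathcal M\longrightarrow0
\end{equation}
with finite ranks $p_s\ge0$. We regard $\varphi_0$ as a row of sections of $\mathcal M$ and the other $\varphi_s$ as matrices. If $\varphi_m$ is injective, \eqref{eq:res} is a \emph{resolution of finite length}. Such a resolution gives partial resolutions of every length, by truncating it or by adding zero terms.

\begin{theorem}\label{thm:main}
Let $\G$ be an $\E$-module on $X$ with an integrable connection $\db$ of type $(0,1)$. Suppose that $\G$ has locally an $\E$-resolution of finite length or, more generally, a partial $\E$-resolution of length $n+1$. Then $\F:=\Ker\db$ is a coherent analytic sheaf, and
\[
\mu:\F\otimes_\Oc\E\longrightarrow\G,\qquad u\otimes f\longmapsto uf,
\]
is an isomorphism that carries $\db_\F$ to $\db$. In particular $\G=\F\cdot\E$.
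\end{theorem}

For resolutions of finite length this is Théorème 1 of \cite{P1}. The following definition and corollary also come from that paper.

\begin{definition}
A \emph{$\db$-coherent sheaf} is an $\E$-module having local $\E$-resolutions of finite length, together with an integrable connection of type $(0,1)$. Morphisms are the $\E$-linear maps that commute with the connections.
\end{definition}

\begin{corollary}
The functors $\F\mapsto(\F^\infty,\db_\F)$ and $(\G,\db)\mapsto\Ker\db$ are quasi-inverse exact equivalences between coherent analytic sheaves and $\db$-coherent sheaves.
\end{corollary}

\begin{proof}
We use two standard results, which play no part in the proof of Theorem \ref{thm:main}. By the syzygy theorem, a coherent analytic sheaf $\F$ has local $\Oc$-resolutions of finite length. By Malgrange's theorem, $\E_x$ is faithfully flat over $\Oc_x$ (\cite{M}; see also \cite[Theorem A.12]{BR}). Hence $\F^\infty$ is $\db$-coherent.

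Let $\iota:\F\to\Ker\db_\F$ be the map $u\mapsto u\otimes1$. Theorem \ref{thm:main}, applied to $\F^\infty$, gives an isomorphism $\mu$ with $\mu\circ(\iota\otimes1)=\mathrm{id}$. Thus $\iota\otimes1$ is an isomorphism, and by faithful flatness so is $\iota$. The natural isomorphisms $\iota$ and $\mu$ give the equivalence. By faithful flatness again, a sequence of $\Oc$-modules is exact if and only if its tensor product with $\E$ is exact.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{First step: the condition $\db^2=0$ in coordinates}

The assertions are local, so we take $X$ open in $\C^n$. Put $\db_k:=\partial/\partial\bar z_k$, and define operators $\nabla_k:\G\to\G$ by $\db u=\sum_k\nabla_ku\otimes d\bar z_k$. Then
\[
\nabla_k(uf)=(\nabla_ku)f+u\,\db_kf,\qquad
\db^2u=\sum_{j<k}(\nabla_j\nabla_k-\nabla_k\nabla_j)u\otimes d\bar z_j\wedge d\bar z_k .
\]
Integrability therefore says that the $\nabla_k$ commute. For $0\le k\le n$ define the sheaves
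\[
\A_k:=\{f\in\E:\db_1f=\dots=\db_kf=0\},\qquad
\G_k:=\{u\in\G:\nabla_1u=\dots=\nabla_ku=0\}.
\]
Each $\A_k$ is a sheaf of rings and $\G_k$ is an $\A_k$-module. At the two ends,
\[
(\A_0,\G_0)=(\E,\G),\qquad(\A_n,\G_n)=(\Oc,\F).
\]
By commutativity, $\db_k$ maps $\A_{k-1}$ to itself with kernel $\A_k$, and $\nabla_k$ maps $\G_{k-1}$ to itself with kernel $\G_k$. This is our only use of integrability.

\subsection{Second step: two equations in one variable}

\begin{lemma}\label{lem:one}
Let $x\in X$ and $1\le k\le n$, and let $R$ be the stalk of $\A_{k-1}$ at $x$.
\begin{itemize}
\item[(A)] For every $f\in R$ there is $h\in R$ with $\db_kh=f$.
\item[(B)] For every $A\in M_p(R)$ there is $g\in GL_p(R)$ with $\db_kg=Ag$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x=0$. Write $t=z_k$, and let $w$ denote the other coordinates. Represent $f$ and $A$ by sections over a neighbourhood of a closed polydisc $\{|t|\le r\}\times\overline W$ centred at $0$. Let $M>0$ bound the operator norm of $A$ on this polydisc, and decrease $r$ so that $3rM\le1/3$. Choose a smooth function $\chi(t)$ with values in $[0,1]$, compactly supported in $\{|t|<r\}$ and equal to $1$ near $0$.

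For a smooth function or matrix $u$ on $\C\times W$ that vanishes for $|t|\ge r$, set
\[
Tu(t,w):=\frac1\pi\int_\C u(t-\zeta,w)\,\frac{d\lambda(\zeta)}{\zeta},
\]
where $\lambda$ is Lebesgue measure. Differentiation under the integral shows that $Tu$ is smooth and that $T$ commutes with all partial derivatives. The Cauchy--Pompeiu formula gives $\db_kTu=u$. In the supremum norm on $\C\times W$,
\begin{equation}\label{eq:T}
\|Tu\|\le3r\|u\|.
\end{equation}
Indeed, the region $|\zeta|\le r$ contributes at most $2r\|u\|$. The rest contributes at most $r\|u\|$, because the integrand is supported in a disc of area $\pi r^2$.

For (A), take $h=T(\chi f)$. Then $\db_kh=f$ near $0$, and $\db_jh=T(\chi\db_jf)=0$ for $j<k$.

For (B), put $B=\chi A$ and
\[
u_0=I,\qquad u_{\nu+1}=T(Bu_\nu),\qquad g=\sum_{\nu\ge0}u_\nu .
\]
Given $\ell\ge0$, choose $C_\ell\ge1$ so that all derivatives of $B$ of order at most $\ell$ are bounded by $C_\ell M$. For $\nu\ge1$, the Leibniz rule writes a partial derivative $\partial^\alpha u_\nu$ of order $\ell$ as a sum of $\nu^\ell$ terms
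\[
T\bigl(B_1\,T(B_2\cdots T(B_\nu)\cdots)\bigr).
\]
In each term at most $\ell$ of the $B_i$ differ from $B$, and those are derivatives of $B$ of order at most $\ell$. By \eqref{eq:T},
\[
\|\partial^\alpha u_\nu\|\le\nu^\ell C_\ell^{\ell}(3rM)^\nu\le(C_\ell\,\nu)^\ell\,3^{-\nu}.
\]
So the series converges uniformly with all its derivatives. Its sum is smooth and satisfies $\db_kg=Bg$, which equals $Ag$ near $0$. For $j<k$ we have $\db_jB=0$, so $\db_ju_\nu=0$ by induction, and $\db_jg=0$. Finally $\|g-I\|\le\sum_{\nu\ge1}3^{-\nu}=1/2$. Hence $g$ is invertible, and $\db_j(g^{-1})=-g^{-1}(\db_jg)g^{-1}=0$ for $j<k$.
\end{proof}

\subsection{Third step: descent of a resolution}

\begin{proposition}\label{prop:descent}
Let $1\le k\le n$ and $m\ge1$. Let $(\varphi_0,\dots,\varphi_m)$ be a partial $\A_{k-1}$-resolution of $\G_{k-1}$ near $x$. On a smaller neighbourhood of $x$ there are matrices $g_s\in GL_{p_s}(\A_{k-1})$ such that the maps
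\[
\varphi_0g_0,\qquad g_{s-1}^{-1}\varphi_sg_s\quad(1\le s\le m-1)
\]
restrict to a partial $\A_k$-resolution of $\G_k$ of length $m-1$.
\end{proposition}

\begin{proof}
Put $\Lc_s=\A_{k-1}^{p_s}$ for $0\le s\le m$, and put $\Lc_{-1}=\G_{k-1}$, $\Lc_{-2}=0$ and $\varphi_{-1}=0$. Thus $\varphi_s$ maps $\Lc_s$ to $\Lc_{s-1}$. Let $\delta$ denote $\nabla_k$ on $\Lc_{-1}$, and $\db_k$ on the free modules and on matrices. For $s\ge0$ we view $\varphi_s$ as a row of sections of $\Lc_{s-1}$, and write $\delta\varphi_s$ for the row of their derivatives. The Leibniz rule reads
\[
\delta(\varphi_sv)=(\delta\varphi_s)v+\varphi_s(\delta v).
\]
So $\varphi_s$ commutes with $\delta$ exactly when $\delta\varphi_s=0$.

\smallskip
\emph{Change of bases.} We arrange that $\delta\varphi_s=0$ for $s=0,\dots,m$ in turn. Suppose that $\varphi_{s-1}$ commutes with $\delta$, as it does for $s=0$. Then
\[
\varphi_{s-1}(\delta\varphi_s)=\delta(\varphi_{s-1}\varphi_s)=0 .
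\]
By exactness, $\delta\varphi_s=-\varphi_sA$ near $x$ for some square matrix $A$ over $\A_{k-1}$. Lemma \ref{lem:one}(B) gives $g_s\in GL_{p_s}(\A_{k-1})$ near $x$ with $\delta g_s=Ag_s$. Therefore
\[
\delta(\varphi_sg_s)=-\varphi_sAg_s+\varphi_sAg_s=0 .
\]
Replace $\varphi_s$ by $\varphi_sg_s$ and, if $s<m$, replace $\varphi_{s+1}$ by $g_s^{-1}\varphi_{s+1}$. This preserves exactness and leaves the earlier maps unchanged. After these $m+1$ changes, all the maps commute with $\delta$ on one neighbourhood $V$ of $x$. Taking kernels of $\delta$, we obtain on $V$ a complex
\[
\A_k^{p_{m-1}}\longrightarrow\cdots\longrightarrow\A_k^{p_0}\longrightarrow\G_k\longrightarrow0 .
\]

\smallskip
\emph{Exactness.} We work in the stalks at an arbitrary point of $V$. Let $0\le s\le m-1$, and let $u\in\Lc_{s-1}$ satisfy $\delta u=0$ and $\varphi_{s-1}u=0$. Write $u=\varphi_sv$ with $v\in\Lc_s$. Since $\varphi_s(\delta v)=\delta u=0$, we have $\delta v=\varphi_{s+1}f$ for some $f\in\Lc_{s+1}$. By Lemma \ref{lem:one}(A), $f=\delta h$ for some $h\in\Lc_{s+1}$. Then
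\[
\delta(v-\varphi_{s+1}h)=0,\qquad\varphi_s(v-\varphi_{s+1}h)=u .
\]
Thus $u$ has a preimage in $\A_k^{p_s}$.
\end{proof}

\subsection{Fourth step: conclusion}

Fix $x\in X$ and a partial $\E$-resolution $(\varphi_0,\dots,\varphi_{n+1})$ of $\G$ near $x$. Apply Proposition \ref{prop:descent} for $k=1,\dots,n$. The length drops by one each time, so on a neighbourhood of $x$ we obtain an exact sequence
\begin{equation}\label{eq:O}
\Oc^{p_1}\xrightarrow{\ \varphi\ }\Oc^{p_0}\xrightarrow{\ \psi\ }\F\longrightarrow0 .
\end{equation}
By Oka's theorem, $\F$ is coherent.

By construction $\psi=\varphi_0h_0$ and $\varphi=h_0^{-1}\varphi_1h_1$, where $h_0$ and $h_1$ are products of $n$ invertible smooth matrices. So the sequence
\[
\E^{p_1}\xrightarrow{\ \varphi\ }\E^{p_0}\xrightarrow{\ \psi\ }\G\longrightarrow0
\]
is the original presentation of $\G$ written in new bases, and is exact. On the other hand, the tensor product is right exact, so \eqref{eq:O} gives an exact sequence
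\[
\E^{p_1}\xrightarrow{\ \varphi\ }\E^{p_0}\xrightarrow{\psi\otimes1}\F\otimes_\Oc\E\longrightarrow0 .
\]
Both $\G$ and $\F\otimes_\Oc\E$ are thus cokernels of $\varphi$, and $\mu\circ(\psi\otimes1)=\psi$. Hence $\mu$ is an isomorphism. For local sections $u$ of $\F$ and $f$ of $\E$, the Leibniz rule gives $\db(uf)=u\otimes\db_Jf$. This says that $\mu$ carries $\db_\F$ to $\db$, and Theorem \ref{thm:main} is proved. \hfill$\Box$

\begin{remark}\label{rem:dolbeault}
The proof also yields the Dolbeault isomorphism of \cite[\S2]{P1},
\[
H^q(X,\F)\cong H^q\bigl(\Gamma(X,\G\otimes_\E\E^{0,\bullet}),\db\bigr),
\]
without any use of flatness. The sheaves $\G\otimes_\E\E^{0,q}$ are fine, so it suffices to show that a closed germ of degree $q\ge1$ at a point $x$ is exact. The $k$-th round above gives a surjection $\A_{k-1}^{p_0}\to\G_{k-1}$ near $x$ that commutes with $\delta$. By Lemma \ref{lem:one}(A), $\nabla_k$ is therefore surjective on $\G_{k-1,x}$, and the usual argument applies.

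In detail, let $C_k$ be the space of germs of $q$-forms in $d\bar z_{k+1},\dots,d\bar z_n$ with coefficients in $\G_{k,x}$. Write a closed $\alpha\in C_{k-1}$ as $d\bar z_k\wedge\nabla_k\beta+\gamma$, where $\beta$ and $\gamma$ are forms in $d\bar z_{k+1},\dots,d\bar z_n$ with coefficients in $\G_{k-1,x}$. Then $\alpha-\db\beta\in C_{k-1}$ is closed and does not involve $d\bar z_k$. So $\nabla_k$ kills its coefficients, and it lies in $C_k$. Since $C_n=0$, every closed element of $C_0$ is exact.
\end{remark}

\section{Flat connections on sheaves over a differentiable manifold}

The same argument proves Théorème 2 of \cite{P1}. In this section $X$ is a smooth manifold of real dimension $n$, the field $\K$ is $\mathbb R$ or $\C$, and $\E$ is the sheaf of smooth $\K$-valued functions. We write $\Omega^q$ for the sheaf of smooth $\K$-valued $q$-forms.

\begin{theorem}
Let $\G$ be an $\E$-module with a connection $D:\G\to\G\otimes_\E\Omega^1$ such that $D^2=0$. Suppose that $\G$ has locally a partial $\E$-resolution of length $n+1$. Then $\Ker D$ is a local system of finite-dimensional $\K$-vector spaces, multiplication gives an isomorphism $(\Ker D)\otimes_\K\E\cong\G$, and $(\G\otimes_\E\Omega^\bullet,D)$ is a fine resolution of $\Ker D$. In particular its complex of global sections computes $H^\bullet(X,\Ker D)$.
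\end{theorem}

\begin{proof}
In local coordinates, define $\nabla_k$, $\A_k$ and $\G_k$ as before, with $\partial/\partial x_k$ in place of $\db_k$. On a cube, the sections of $\A_k$ are the smooth functions of $x_{k+1},\dots,x_n$ alone. In particular $\A_n$ is the constant sheaf $\K$.

Lemma \ref{lem:one} remains true. Centre the coordinates at the given point. For (A), integrate in $x_k$ from $0$. For (B), solve the linear ordinary differential equation $\partial g/\partial x_k=Ag$ with $g=I$ on $\{x_k=0\}$. Both solutions are smooth and independent of $x_1,\dots,x_{k-1}$, and $g$ is invertible.

The proof of Proposition \ref{prop:descent} used only that lemma and the Leibniz rule, so it applies unchanged. The sequence \eqref{eq:O} now presents $\Ker D$ locally as the cokernel of a constant matrix, which makes it a local system of finite rank. The comparison of cokernels in the fourth step gives $(\Ker D)\otimes_\K\E\cong\G$. Remark \ref{rem:dolbeault}, with $dx_k$ in place of $d\bar z_k$, gives the resolution.
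\end{proof}

\begin{thebibliography}{BSW}

\bibitem[B]{B} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, in: A celebration of the mathematical legacy of Raoul Bott, CRM Proc. Lecture Notes 50, Amer. Math. Soc., 2010, 311--339; arXiv:math/0509284.

\bibitem[BR]{BR} A. Bondal and A. Rosly, \emph{Coherent sheaves, Chern classes, and superconnections on compact complex-analytic manifolds}, Izv. Math. 87 (2023), 439--468; arXiv:2211.11112.

\bibitem[BSW]{BSW} J.-M. Bismut, S. Shen and Z. Wei, \emph{Coherent sheaves, superconnections, and RRG}, arXiv:2102.08129.

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[KM]{KM} J.-L. Koszul and B. Malgrange, \emph{Sur certaines structures fibrées complexes}, Arch. Math. 9 (1958), 102--109.

\bibitem[M]{M} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

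\bibitem[P1]{P1} N. Pali, \emph{Une caractérisation différentielle des faisceaux analytiques cohérents sur une variété complexe}, arXiv:math/0301146.

\bibitem[P2]{P2} N. Pali, \emph{Faisceaux $\db$-cohérents sur les variétés complexes}, Math. Ann. 336 (2006), 571--615; arXiv:math/0305422.

\bibitem[Z]{Z} Q. Zeng, \emph{Superconnections, descent, and monodromy on transversely holomorphic foliations}, arXiv:2609.04796.

\end{thebibliography}
\end{document}
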